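\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The optimal growth condition for Hamiltonian systems of PDEs with selfdual boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
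We study Hamiltonian systems $J\dot u+J\mathcal Au\in\db L(t,u)$ under selfdual time-boundary conditions, where $L(t,u,0)\le\frac\beta2|u|^2+\gamma(t)$ and the underlying positive operator has first eigenvalue $\la$. Ghoussoub and Moameni required a bound on $\beta$ that is at most $\la/8$ and tends to zero on long time intervals. We show that, for every operator and every interval, all these problems are solvable if and only if $\beta<\la/2$. We also find the exact range of $\beta$ for each linear boundary condition. For convex Hamiltonians, Clarke duality suggests the larger range $\beta<\la$. We disprove this for every operator on a space of dimension at least two, and show that the exact range valid for all operators is $\beta\le\la/2$.
\end{abstract}

\section{Introduction}

Let $H\ne\{0\}$ be a real separable Hilbert space, and let $A$ be a positive self-adjoint operator on $H$ with compact inverse and first eigenvalue $\la$. On $X=H\times H$ put $J(p,q)=(-q,p)$, $R(p,q)=(p,-q)$ and $\mathcal A(p,q)=(Ap,-Aq)$. This paper is concerned with the boundary value problem
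\begin{equation}\label{P}
\left\{\begin{array}{rcl}
J\dot u(t)+J\mathcal Au(t)&\in&\db L(t,u(t)),\qquad 0<t<T,\\[3pt]
R\,\frac{u(T)+u(0)}2&\in&\db\ell\big(u(T)-u(0)\big).
\end{array}\right.
\end{equation}
Here $L(t,\cdot,\cdot)$ and $\ell$ are {\it selfdual Lagrangians} in the sense of Ghoussoub \cite{G,Gbook}: proper convex lower semi-continuous functions on $X\times X$ whose Legendre transform satisfies $L^*(f,u)=L(u,f)$. Such a function dominates $\ip uf$, and its vector field is
\[
\db L(u)=\{f\in X;\ L(u,f)=\ip uf\}.
\]
(The anti-selfdual Lagrangians of \cite{GM} are the functions $L(u,-f)$.) If $L(t,u,f)=\varphi(t,u)+\varphi^*(t,f)$ with $\varphi$ convex and differentiable in $u$, the first line of (\ref{P}) is the forward-backward system
\begin{equation}\label{ham}
\dot p+Ap=\nabla_q\varphi(t,p,q),\qquad -\dot q+Aq=\nabla_p\varphi(t,p,q).
\end{equation}
The second line includes periodic and anti-periodic conditions, prescribed values of $p(0)$ and $q(T)$, and many nonlinear conditions. Our only growth assumption is
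\begin{description}
\item[$(C_\beta)$] $L(t,u,0)\le\frac\beta2|u|^2+\gamma(t)$ for all $u\in X$ and a.e.\ $t$, where $\beta>0$ and $\gamma\in L^1(0,T;\R_+)$.
\end{description}

Problem (\ref{P}) was introduced by Ghoussoub and Moameni \cite{GM}.\footnote{Numbering and comparisons refer to the arXiv text \cite{GM}. The subject is also treated in \cite{GM09,Gbook}, whose formulations we have not compared with it.} Their main theorem on Hamiltonian systems \cite[Theorem 4.1]{GM} assumes $(C_\beta)$ with $\beta<1/(8c_W\sqrt T)$. Here $c_W$ is the norm of the embedding into $C([0,T];X)$ of the space $W$ of paths with
\[
\|u\|_W^2=\int_0^T\big(|\dot u|^2+|Ap|^2+|Aq|^2\big)\,dt<\infty .
\]
Testing the embedding on $(e_1,0)$ and $e^{-\la t}(e_1,0)$, where $e_1$ is a first eigenvector, gives
\[
\frac1{8c_W\sqrt T}\le\frac18\min\Big\{\la,\sqrt{\la/T}\Big\}.
\]
For a fixed $\beta$ their result is therefore local in time. We know of no later enlargement of this range for general selfdual boundary conditions. For periodic conditions and convex Hamiltonians, more is available through the dual action principle of Clarke and Ekeland \cite{CE}; see Barbu \cite{Ba} for periodic systems with unbounded operators. Finite-dimensional systems with $A=0$ and other nonlinear boundary conditions are treated in \cite{GM2}. We now describe our results, which are stated precisely in Sections 3 to 5.

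\subsection*{(A) Existence on every time interval}
If $\beta<\la/2$, then (\ref{P}) has a solution for every $T$ and every selfdual $\ell$ (Theorem \ref{main}). Nothing else is required of $\ell$, and the linear part need not be self-adjoint. The reason is that, after time is reversed in $q$, the boundary condition says that the initial state is a nonexpansive function of the final state. The forced problem then has a compact solution operator, in general nonlinear, with Lipschitz constant at most $1/\la$. We play this against the inequality $|f|^2\le2\beta(\ip uf+\gamma)$ on the graph of $\db L$. For linear boundary conditions, this way of obtaining a priori bounds is due to Brezis and Nirenberg \cite{BN}.

\subsection*{(B) The exact range for selfdual Lagrangians}
The periodic problem for $\varphi(u)=\frac\beta2|u|^2$ first resonates at $\beta=\la$, so the factor $\frac12$ may look like a loss in the proof. It is not. For every $A$ and $T$, some Lagrangian with $\beta=\la/2$ has no periodic solution. More generally, Theorem \ref{linear} gives a necessary and sufficient condition on $\beta$ for each linear boundary condition. For anti-periodic solutions, for instance, it is $2\beta<\sqrt{\la^2+\pi^2/T^2}$. The compactness assumption cannot be removed for any $\beta>0$.

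\subsection*{(C) The exact range for convex Hamiltonians}
One may still hope that $\beta<\la$ suffices for (\ref{ham}) when $-\gamma\le\varphi\le\frac\beta2|u|^2+\gamma$, since Clarke duality proves this in the periodic case. Theorem \ref{convex} shows that, uniformly in $A$, convex Hamiltonians gain only the endpoint $\beta=\la/2$. For every larger $\beta$ there is a finite-dimensional system (\ref{ham}) with no solution satisfying
\begin{equation}\label{near}
p(T)=e^{\eps T}p(0),\qquad q(T)=q(0),
\end{equation}
where $\eps>0$ can be taken arbitrarily small. Its Hamiltonian is built from a supremum of affine functions whose slopes run along a logarithmic spiral in a space of large dimension. For an individual operator with $\dim H\ge2$, the critical constant lies strictly between $\la/2$ and $\la$. We do not determine its value.

\medskip
Section 2 translates $(C_\beta)$ into a property of the vector field. Section 3 contains the existence theorem and two examples. Section 4 treats linear boundary conditions, and Section 5 treats convex Hamiltonians.

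\section{Basic properties of selfdual Lagrangians with quadratic growth}

We write $E=L^2(0,T;X)$, with norm $\|\cdot\|$. We use the following known facts in Hilbert space.
\begin{itemize}
\item The vector fields of selfdual Lagrangians are exactly the maximal monotone operators \cite{G}; see also \cite{Sv}.
\item A monotone operator $F$ is maximal if and only if $I+\eps F$ is onto for one, and then for every, $\eps>0$ (Minty's theorem). Its values are then convex, and its graph is sequentially closed for strong convergence in the first variable and weak convergence in the second \cite{Br}.
\end{itemize}

\begin{lemma}\label{sector}
Let $F$ be a maximal monotone operator on a Hilbert space, $\beta>0$ and $\gamma\ge0$. The following are equivalent.
\begin{enumerate}
\item $F=\db L$ for some selfdual $L$ with $L(u,0)\le\frac\beta2|u|^2+\gamma$ for all $u$.
\item $|f|^2\le2\beta(\ip uf+\gamma)$ whenever $f\in F(u)$.
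\end{enumerate}
\end{lemma}

\paragraph{Proof:} If (1) holds and $f\in F(u)$, then
\[
\ip uf=L^*(f,u)\ge\sup_y\{\ip fy-L(y,0)\}\ge\frac{|f|^2}{2\beta}-\gamma .
\]
For the converse we adapt Svaiter's minimality argument \cite{Sv}. For $z=(u,f)$ and $z'=(u',f')$ put $[z,z']=\ip u{f'}+\ip{u'}f$. Call a function $h$ with values in $(-\infty,+\infty]$ admissible if $h(z)+h(z')\ge[z,z']$ for all $z,z'$. Let $h_0$ equal $\ip uf$ on the graph of $F$ and $\frac\beta2|u|^2+\gamma$ on $\{f=0\}$, taking the smaller value where both apply, and let $h_0=+\infty$ elsewhere. Then $h_0$ is admissible. For two points of the graph this is monotonicity, and for two points of $\{f=0\}$ it is trivial. In the mixed case, (2) gives
\[
\ip uf+\frac\beta2|u'|^2+\gamma\ge\frac{|f|^2}{2\beta}+\frac\beta2|u'|^2\ge\ip{u'}f .
\]
Admissible functions satisfy $h(z)\ge\frac12[z,z]$, and the pointwise infimum of a chain of them is admissible. By Zorn's lemma there is a minimal admissible $L\le h_0$.

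Put $L^\#(z)=\sup_{z'}\{[z,z']-L(z')\}=L^*(f,u)$, so that $L^\#\le L$. Lowering $L$ at a single point $z$ to $\max\{L^\#(z),\frac12[z,z]\}$ preserves admissibility, so $L(z)$ equals this maximum. If $L(z)=\frac12[z,z]$, the choice $z'=z$ gives $L^\#(z)\ge L(z)$. Hence $L=L^\#$ everywhere, and $L$ is selfdual. Since $L\le h_0$, it has the required growth and the monotone operator $\db L$ extends $F$. Thus $\db L=F$. \qed

A {\it time-dependent} selfdual Lagrangian is a function on $[0,T]\times X\times X$ that is selfdual for each $t$ and measurable for the product of the Lebesgue and Borel $\sigma$-fields.

\begin{lemma}\label{lift}
Let $L$ be a time-dependent selfdual Lagrangian satisfying $(C_\beta)$, and put $\Gamma=\int_0^T\gamma\,dt$. Then
\[
\mathcal F(u)=\{f\in E;\ f(t)\in\db L(t,u(t))\ \hbox{a.e.}\}
\]
defines a maximal monotone operator with domain $E$, and
\begin{equation}\label{growth}
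\|f\|\le2\beta\|u\|+\sqrt{2\beta\Gamma}\qquad\hbox{for }f\in\mathcal F(u).
\end{equation}
\end{lemma}

\paragraph{Proof:} Lemma \ref{sector} gives $\|f\|^2\le2\beta(\ip uf_E+\Gamma)$, and (\ref{growth}) follows. Given $h\in E$, write $h(t)=u(t)+f(t)$ with $f(t)\in\db L(t,u(t))$. This decomposition exists and is unique. The function $u$ is measurable because its graph is, and $|u|^2+|f|^2\le|h|^2+2\gamma$. So $I+\mathcal F$ is onto and $\mathcal F$ is maximal monotone.

Given $u\in E$, write $u=u_\eps+\eps f_\eps$ with $f_\eps\in\mathcal F(u_\eps)$. Then $\|u_\eps\|^2\le\|u\|^2+2\eps\Gamma$, so $f_\eps$ stays bounded as $\eps\to0$. Therefore $u_\eps\to u$, and any weak limit point of $f_\eps$ belongs to $\mathcal F(u)$. \qed

\section{Hamiltonian systems on arbitrary time intervals}

From now on $\mathcal A(p,q)=(A_1p,-A_2q)$, where
\begin{description}
\item[$(A_\la)$] $-A_1$ and $-A_2$ generate $C_0$-semigroups on $H$ that are compact for $t>0$, and $\ip{A_ix}x\ge\la|x|^2$ on $D(A_i)$, with $\la>0$.
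\end{description}
The setting of the introduction, where $A_1=A_2=A$ and $\la$ is the first eigenvalue, will be called the {\it self-adjoint case}.

Let $S_t=(e^{-tA_1},e^{-tA_2})$, so that $\|S_t\|\le e^{-\la t}$. To $u=(p,q)$ and $f=(f_1,f_2)$ we associate
\[
w(t)=(p(t),q(T-t)),\qquad g(t)=(f_2(t),f_1(T-t)).
\]
Both substitutions are isometries of $E$. They turn $J\dot u+J\mathcal Au=f$ into a forward equation, whose mild form is
\begin{equation}\label{mild}
w(t)=S_tw(0)+\int_0^tS_{t-s}\,g(s)\,ds .
\end{equation}
Let $\mathcal W$ be the space of those $u\in C([0,T];X)$ that satisfy (\ref{mild}) for some $f\in E$. This $f$ is unique and is denoted by $Du$. A {\it solution} of (\ref{P}) is a path $u\in\mathcal W$ that satisfies $Du\in\mathcal F(u)$ and the boundary condition.

\begin{theorem}\label{main}
Assume $(A_\la)$ and let $T>0$. Let $\ell$ be any selfdual Lagrangian on $X\times X$, and let $L$ be a time-dependent selfdual Lagrangian satisfying $(C_\beta)$ with
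\[
\beta<\la/2 .
\]
Then (\ref{P}) has a solution. Equivalently, with $a=u(T)-u(0)$ and $b=R\frac{u(T)+u(0)}2$, the functional
\[
I(u)=\int_0^T\big\{L(t,u,Du)-\ip u{Du}\big\}\,dt+\ell(a,b)-\ip ab
\]
attains the value zero, which is its infimum on $\mathcal W$.
\end{theorem}

The proof rests on two lemmas and on an alternative that will be used again later.

\begin{lemma}\label{cayley}
For each selfdual $\ell$ there is a nonexpansive map $K:X\to X$ such that the boundary condition in (\ref{P}) is equivalent to
\begin{equation}\label{K}
(p(0),q(T))=K(p(T),q(0)),\qquad\hbox{that is,}\qquad w(0)=K(w(T)).
\end{equation}
Every nonexpansive map $K:X\to X$ arises in this way.
\end{lemma}

\paragraph{Proof:} We have $b+\frac a2=Rw(T)$ and $b-\frac a2=Rw(0)$. For two paths, therefore,
\[
|w(T)-w'(T)|^2-|w(0)-w'(0)|^2=2\ip{a-a'}{b-b'} .
\]
So a relation between $a$ and $b$ is monotone exactly when it makes $w(0)$ a nonexpansive function of $w(T)$. By Minty's theorem, it is maximal exactly when this function is defined on all of $X$. \qed

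Periodic conditions, anti-periodic conditions and prescribed $(p(0),q(T))$ correspond to $K=I$, $K=-I$ and constant $K$.

\begin{lemma}\label{green}
The linear map $P:X\times E\to E$, $(w(0),f)\mapsto u$, defined by (\ref{mild}) is compact. For each $f\in E$ there is a unique $u=Gf\in\mathcal W$ satisfying $Du=f$ and (\ref{K}). The map $G:E\to E$ takes weakly convergent sequences $f_k\rightharpoonup f$ to strongly convergent ones $Gf_k\to Gf$, and
\begin{equation}\label{lip}
\|Gf-Gf'\|\le\frac1\la\|f-f'\|,\qquad (1-e^{-\la T})|w(0)|\le|K(0)|+\sqrt T\,\|f\| .
\end{equation}
\end{lemma}

\paragraph{Proof:} For $t>0$, the operator $V_tg=\int_0^tS_{t-s}g(s)\,ds$ from $E$ to $X$ is the norm limit of $S_\eps V_{t-\eps}$ as $\eps\to0$, so it is compact. Hence weakly convergent data in (\ref{mild}) give uniformly bounded paths that converge strongly at each $t>0$. By dominated convergence, $P$ is compact.

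Condition (\ref{K}) reads $w(0)=K(S_Tw(0)+V_Tg)$. The right side is a strict contraction in $w(0)$. So there is a unique solution $w(0)$, it satisfies the second estimate in (\ref{lip}), and it is a Lipschitz function of $V_Tg$. The continuity statement now follows from the compactness of $V_T$ and $P$.

Finally, let $w,g$ denote the differences corresponding to $f$ and $f'$. Approximation by classical solutions gives
\[
\tfrac12|w(T)|^2-\tfrac12|w(0)|^2+\la\|w\|^2\le\ip gw_E .
\]
Since $|w(0)|\le|w(T)|$, we get $\la\|w\|\le\|g\|$. \qed

\begin{proposition}\label{alt}
Assume $(A_\la)$ and $(C_\beta)$, with any $\beta>0$, and suppose that (\ref{P}) has no solution. Then for every $r>0$ there are $u_r,f_r\in E$ and $\sigma_r\in(0,1)$ with
\[
\|u_r\|=r,\qquad f_r\in\mathcal F(u_r),\qquad u_r=\sigma_rGf_r .
\]
\end{proposition}

\paragraph{Proof:} We use the retraction argument familiar from the Leray--Schauder alternative. Let $\Pi$ be the radial retraction of $E$ onto the closed ball of radius $r$. Let $B$ be the closed ball of radius $2\beta r+\sqrt{2\beta\Gamma}$, which is compact and metrizable in the weak topology. By Lemmas \ref{lift} and \ref{green}, $f\mapsto\mathcal F(\Pi Gf)$ assigns to each point of $B$ a nonempty convex subset of $B$, and its graph is closed. By the Kakutani--Fan--Glicksberg theorem \cite{Fan}, such a map has a fixed point $f_r$. Put $u_r=\Pi Gf_r$. If $\|Gf_r\|\le r$, then $u_r$ solves (\ref{P}). Hence $\|Gf_r\|>r$, and we take $\sigma_r=r/\|Gf_r\|$. \qed

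\paragraph{Proof of Theorem \ref{main}:} If there were no solution, Proposition \ref{alt}, (\ref{lip}) and (\ref{growth}) would give
\[
\la r\le\|f_r\|+\la\|G0\|\le2\beta r+\sqrt{2\beta\Gamma}+\la\|G0\|
\]
for all $r>0$. This is impossible when $2\beta<\la$. The integrand and the boundary term of $I$ are nonnegative, and they both vanish exactly on solutions. \qed

\begin{remark}\rm
In the self-adjoint case put $Y=D(A^{1/2})\times D(A^{1/2})$. Standard parabolic regularity, applied to (\ref{mild}), shows that a solution satisfies the equation for a.e.\ $t$, that $w(T)\in Y$, and that $u\in W$ if and only if $w(0)\in Y$. Thus $u\in W$ whenever $K(Y)\subset Y$. This covers periodic and anti-periodic conditions and prescribed data in $Y$. For data outside $Y$, no path in $W$ can be a solution.
\end{remark}

\begin{remark}\rm
In \cite[Theorem 4.1]{GM} the function $\ell$ is not assumed selfdual, and the boundary term vanishes when $(b,a)\in\partial(\ell/\beta)(a,b)$. This relation is always monotone, and Theorem \ref{main} applies to it whenever it is maximal. Theorem \ref{main} also covers the conditions $b\in\frac1\beta\partial\psi(a)$ used in the applications of \cite{GM}, for every proper convex lower semi-continuous $\psi$.

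Some maximality assumption is needed, although none is stated there. Take $H=\R$, $A=1$, $\ell(a,b)=\frac12(|a|^2+|b|^2)$ and $\beta<1$. The relation then forces $u(0)=u(T)=0$. The Hamiltonian $\varphi=\log(1+e^q)$ gives $(C_\beta)$ for every $\beta>0$. But it yields $\dot p+p>0$, which is incompatible with $p(0)=p(T)=0$.
\end{remark}

\subsubsection*{Example 1: Periodic solutions in the presence of a skew-adjoint term}
In the self-adjoint case, let $\mathcal B$ be a skew-adjoint operator on $X$ whose unitary group commutes with $\mathcal A$. For the system
\[
J\dot u+J\mathcal Au+J\mathcal Bu\in\db L(t,u),
\]
the solutions in \cite[Section 4.2]{GM} are periodic only up to an isometry. The group commutes with the sign of $\mathcal A$, which is $R$. Hence $\mathcal B(p,q)=(B_1p,-B_2q)$ with $B_1,B_2$ skew-adjoint, and the semigroups $e^{-tA}e^{-tB_i}$ satisfy $(A_\la)$. For $\beta<\la/2$ and any $T$, Theorem \ref{main} therefore gives a mild solution with $u(T)=u(0)$.

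\subsubsection*{Example 2: A system with diffusion and transport}
Let $\Omega\subset\R^N$ be a bounded domain with first Dirichlet eigenvalue $\la$, and let ${\bf a},{\bf b}$ be bounded divergence-free vector fields. Consider, with Dirichlet conditions,
\[
\dot p-\Delta p+{\bf a}\cdot\nabla p=h_q(t,x,p,q),\qquad
-\dot q-\Delta q+{\bf b}\cdot\nabla q=h_p(t,x,p,q).
\]
Assume that $h$ is measurable in $(t,x)$, convex and $C^1$ in $(p,q)$, and that $-\gamma\le h\le\frac\beta2(p^2+q^2)+\gamma$ with $\gamma\in L^1((0,T)\times\Omega)$. The two semigroups on $L^2(\Omega)$ are analytic and their generators have compact resolvent, so $(A_\la)$ holds. If $\beta<\la/2$, the system is solvable for every $T$ and every condition (\ref{K}). The transport terms need not be small and need not commute with $\Delta$.

\section{Hamiltonian systems with linear boundary conditions}

In this section $K$ is linear, so that $G$ is a compact linear operator on $E$.

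\begin{definition}\rm
A number $m>0$ is {\it resonant} for $K$ if some $f\in E\setminus\{0\}$ satisfies
\begin{equation}\label{res}
|f(t)|^2\le m\ip{(Gf)(t)}{f(t)}\qquad\hbox{for a.e. }t .
\end{equation}
Let $\mu(K)$ be the infimum of the resonant numbers. By (\ref{lip}), $\la\le\mu(K)\le+\infty$.
\end{definition}

\begin{theorem}\label{linear}
Assume $(A_\la)$ and let $K$ be linear with $\|K\|\le1$. Then (\ref{P}) is solvable for every $L$ satisfying $(C_\beta)$ if and only if $2\beta<\mu(K)$. In that case it remains solvable when a constant vector is added to $K$.
\end{theorem}

\paragraph{Proof:} We first record a closure property. Suppose that $v_k\to v$ and $h_k\rightharpoonup h$ in $E$, that $m_k\to m$, and that $\gamma_k\to0$ in $L^1$. If $|h_k|^2\le m_k\ip{v_k}{h_k}+\gamma_k$ a.e., then $|h|^2\le m\ip vh$ a.e. To see this, integrate over an arbitrary measurable set and use the weak lower semi-continuity of the norm.

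It follows that $\mu=\mu(K)$ is resonant if it is finite. Indeed, take solutions $f_k$ of (\ref{res}) with $\|f_k\|=1$, $m_k\to\mu$ and $f_k\rightharpoonup f$. Then $f$ satisfies (\ref{res}) with $m=\mu$, and $f\ne0$ because $\mu\ip{Gf}f_E\ge1$. So $m$ is resonant exactly when $m\ge\mu$.

\smallskip
{\it Sufficiency.} Adding a constant to $K$ replaces $Gf$ by $Gf+u_0$ for a fixed $u_0$. Suppose that there is no solution, and put $v_r=u_r/r$ and $h_r=f_r/r$ in Proposition \ref{alt}. Along a sequence $r\to\infty$ we have $h_r\rightharpoonup h$, $\sigma_r\to\sigma\in[0,1]$, and $v_r\to v=G(\sigma h)$ with $\|v\|=1$. Lemma \ref{sector} and the closure property give $|h|^2\le2\beta\ip vh$ a.e. Hence $f=\sigma h\ne0$ satisfies (\ref{res}) with $m=2\beta$, and so $2\beta\ge\mu$.

\smallskip
{\it Necessity.} The increasing function $\chi(x)=\log(1+e^x)$ satisfies $\chi(x)-x=\chi(-x)>0$ and
\[
\chi(x)^2-x\chi(x)=\chi(x)\chi(-x)\le(1+|x|)e^{-|x|}\le1 .
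\]
By Lemma \ref{sector}, $\chi=\db L_0$ for a selfdual $L_0$ on $\R\times\R$ with $L_0(x,0)\le\frac14x^2+1$.

Let $f_0\ne0$ satisfy (\ref{res}) with $m=2\beta$. Where $f_0(t)\ne0$, put
\[
n=f_0/|f_0|,\qquad s=|f_0|^2/\ip{Gf_0}{f_0}\in(0,2\beta].
\]
Elsewhere let $s=0$ and let $n$ be a fixed unit vector. The operator $Qu=s\ip unn$ is bounded and self-adjoint on $E$, and $f_0=QGf_0$. By the Fredholm alternative there is $\eta\ne0$ with $\eta=G^*Q\eta$. In particular $Q\eta\ne0$. Changing the sign of $n(t)$ where necessary, we may assume that $\ip{n(t)}{\eta(t)}\ge0$.

Where $s(t)>0$, define
\[
L(t,u,f)=s(t)\,L_0\big(\ip u{n(t)},\ip f{n(t)}/s(t)\big)\quad\hbox{if }f\in\R n(t),
\]
and $L=+\infty$ otherwise. Where $s(t)=0$, let $L$ be $0$ for $f=0$ and $+\infty$ otherwise. This last function is selfdual on any Hilbert space, and $sL_0(x,y/s)$ is selfdual on $\R\times\R$. Splitting $X=\R n(t)\oplus n(t)^\perp$, we see that $L$ is a time-dependent selfdual Lagrangian. Moreover
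\[
L(t,u,0)\le\tfrac\beta2|u|^2+2\beta,\qquad \db L(t,u)=s\,\chi(\ip un)\,n .
\]
If $u=Gf$ were a solution, then $\ip f\eta_E=\ip{Gf}{Q\eta}_E=\ip{Qu}\eta_E$. That is,
\[
\int_0^T\big(\chi(\ip un)-\ip un\big)\,s\,\ip n\eta\,dt=0 .
\]
The first factor is positive, while $s\ip n\eta$ is nonnegative and not a.e.\ zero. This is a contradiction. \qed

\begin{corollary}\label{classical}
In the self-adjoint case, let
\begin{itemize}
\item $\omega=0$ for periodic conditions;
\item $\omega=\pi/T$ for anti-periodic conditions;
\item $\omega\in(\frac\pi{2T},\frac\pi T)$ be the root of $\omega\cos\omega T+\la\sin\omega T=0$ for prescribed $p(0)$ and $q(T)$.
\end{itemize}
The corresponding problem is solvable for all $L$ satisfying $(C_\beta)$, and all data, if and only if
\[
2\beta<\sqrt{\la^2+\omega^2}.
\]
In particular, for every $A$ and $T$ the conclusion of Theorem \ref{main} fails at $\beta=\la/2$.
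\end{corollary}

\paragraph{Proof:} For $K=I,-I,0$ the range of $G$ lies in $W$. For $u,u'$ in this range,
\[
\ip{Du}{u'}_E-\ip u{Du'}_E=\big[\ip p{q'}-\ip q{p'}\big]_0^T=0 .
\]
So $G$ is self-adjoint. Integrating (\ref{res}) shows that $1/\mu(K)$ is at most the largest eigenvalue of $G$, and a corresponding eigenfunction gives equality. Thus $\mu(K)$ is the least $m>0$ for which $Du=mu$ has a nonzero solution satisfying (\ref{K}).

Along an eigenvector of $A$ with eigenvalue $\la'$, this equation reads
\[
mq=\dot p+\la'p,\qquad -\ddot p=(m^2-\la'^2)p .
\]
The conditions on $p$ are periodic, anti-periodic, or $p(0)=\dot p(T)+\la'p(T)=0$. In each case the first eigenvalue of $-d^2/dt^2$ is nondecreasing in $\la'$, and it equals $\omega^2$ for $\la'=\la$. \qed

\subsubsection*{Example 3: Compactness cannot be dropped}
Let $H=L^2(0,1)$ and $A=I$. Fix $T$, and choose $\delta>0$ with $1-\delta>(1+4\pi^2/T^2)^{-1}$. Put $x=(p+q)/\sqrt2$, $b(s)=\frac\delta2(1-s)$, and
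\[
\varphi(p,q)=V(x)=\max_{|g|_H\le1}\Big\{\ip g{x+b}-\frac12\int_0^1(1-\delta s)g(s)^2\,ds\Big\}.
\]
Since $0\le V(x)\le|x|+|b|$, condition $(C_\beta)$ holds for every $\beta>0$. We claim that (\ref{ham}) has no $T$-periodic solution.

For such a solution put $g=\nabla V(x)$, which is the maximizer above. The Fourier coefficients in time satisfy $\hat x_\nu=\hat g_\nu/(1+\nu^2)$ for $\nu\in\frac{2\pi}T\Z$. The strong convexity of $V^*$ gives
\[
\ip{x(t)-x(t')}{g(t)-g(t')}\ge(1-\delta)|g(t)-g(t')|^2 .
\]
Integrating in $t$ and $t'$, we find that $\hat g_\nu=0$ for $\nu\ne0$. Hence $x=g$ is constant in time. The optimality condition for $g$ becomes $(\theta-\delta s)g(s)=b(s)$, with $\theta\ge0$ and $\theta(1-|g|_H)=0$. If $\theta<\delta$, then $g\notin L^2(0,1)$. If $\theta\ge\delta$, then $|g|_H\le\frac12$, which forces $\theta=0$. Both cases are impossible.

\section{Systems with convex Hamiltonians}

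A {\it convex Hamiltonian with constant $\beta$} is a function $\varphi:[0,T]\times X\to\R$, measurable in $t$ and convex and continuous in $u$, such that
\[
-\gamma(t)\le\varphi(t,u)\le\tfrac\beta2|u|^2+\gamma(t)\qquad\hbox{for some }\gamma\in L^1(0,T;\R_+).
\]
The Lagrangian $L=\varphi(t,u)+\varphi^*(t,f)$ then satisfies $(C_\beta)$, and $\db L=\partial\varphi$. We work in the self-adjoint case. Let $\beta_*(A,T)$ be the supremum of those $\beta$ for which (\ref{P}) is solvable for all such $\varphi$ and all selfdual $\ell$.

Put $\Phi(u)=\int_0^T\varphi(t,u)\,dt$. When $G$ is linear and self-adjoint, as in the periodic case, the dual action $\Phi^*(f)-\frac12\ip{Gf}f_E$ of \cite{CE} is coercive and weakly lower semi-continuous for $\beta<\la$. A minimizer $f$ then gives a solution $Gf$. For general boundary conditions the answer is different.

\begin{theorem}\label{convex}
Let $\la>0$ and $T>0$. For operators $A$ with first eigenvalue $\la$, the following hold.
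\begin{enumerate}
\item $\beta_*(A,T)>\la/2$ for every $A$.
\item Let $\beta>\la/2$ and let $\eps>0$ be small enough. There is an integer $n$ such that, whenever $\la$ has multiplicity at least $2n$, some convex Hamiltonian with constant $\beta$ and Lipschitz gradient admits no solution of (\ref{ham}), (\ref{near}).
\item $\beta_*(A,T)<\la$ for every $A$, provided that $\dim H\ge2$.
\end{enumerate}
Consequently, (\ref{P}) is solvable for all such $A$, all selfdual $\ell$ and all convex Hamiltonians with constant $\beta$ if and only if $\beta\le\la/2$.
\end{theorem}

The boundary conditions used in (2) and (3) have the form $R\frac{u(T)+u(0)}2\in\partial\psi(u(T)-u(0))$ with $\psi\ge\psi(0)=0$, as in \cite[Section 4.1]{GM}. For (\ref{near}), take $\psi(a_1,a_2)=\frac14\coth(\eps T/2)|a_1|^2$ if $a_2=0$, and $\psi=+\infty$ otherwise.

\subsection{Existence at the endpoint}

\paragraph{Proof of Theorem \ref{convex}(1):} Let $\la/2\le\beta\le\la$, and suppose that there is no solution for some $\varphi$ and $\ell$. Take $u_r$ and $f_r\in\partial\Phi(u_r)$ from Proposition \ref{alt}, and put $v_r=u_r/r$ and $h_r=f_r/r$. As $r\to\infty$, (\ref{lip}), (\ref{growth}) and Lemma \ref{sector} give
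\[
\la-o(1)\le\|h_r\|\le2\beta+o(1),\qquad
\ip{v_r}{h_r}_E\ge\frac{\|h_r\|^2}{2\beta}-o(1)\ge\frac\la2-o(1).
\]
With $\Gamma=\int_0^T\gamma\,dt$ we have $\Phi\ge-\Gamma$ and $\Phi^*(f)\ge\|f\|^2/(2\beta)-\Gamma$. Since $\Phi(u_r)=\ip{u_r}{f_r}_E-\Phi^*(f_r)$ and $x-x^2/(2\beta)\le2\beta-x$ for all real $x$,
\begin{equation}\label{small}
\frac{\Phi(u_r)}{r^2}\le\|h_r\|-\frac{\|h_r\|^2}{2\beta}+o(1)\le2\beta-\la+o(1).
\end{equation}
By Lemma \ref{green}, for large $r$ the path $v_r$ lies in the relatively compact set
\[
\Big\{P(w_0,h);\ |w_0|\le\frac{3\la\sqrt T}{1-e^{-\la T}},\ \|h\|\le3\la\Big\}.
\]
Cover this set by $N$ sets of diameter at most $1/24$. The number $N$ depends only on $A$ and $T$. For large $r_0$, two of the radii $r_0,2r_0,\dots,2^Nr_0$, say $r<r'$, satisfy $\|v_r-v_{r'}\|\le1/24$. Note that $2r\le r'\le2^Nr$. By convexity, as $r_0\to\infty$,
\begin{align*}
\Phi(u_{r'})&\ge\Phi(u_r)+r(r'-r)\ip{h_r}{v_r}_E+rr'\ip{h_r}{v_{r'}-v_r}_E\\
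&\ge rr'\Big(\frac\la4-\frac\la8-o(1)\Big)\ge r'^2\big(2^{-N-3}\la-o(1)\big).
\end{align*}
Comparison with (\ref{small}) gives $2\beta\ge(1+2^{-N-3})\la$. Hence $\beta_*(A,T)\ge(1+2^{-N-3})\la/2$. \qed

This proof uses only $(A_\la)$, so $\beta=\la/2$ is also allowed in Example 2.

\subsection{A convex function built on a logarithmic spiral}

We regard $\C^n$ as a real Hilbert space, with $\ip z{z'}=\re\sum_jz_j\overline{z_j'}$. The next lemma is a stationary version of part (2). It is false for $\tau=0$ and $c_1>\frac12$, as one sees by minimizing $U^*(g)-\frac12|g|^2$.

\begin{lemma}\label{spiral}
Let $\tau\in\R\setminus\{0\}$ and $0<c_1<1$. There are an integer $n$ and a convex function $U:\C^n\to\R$, bounded below and with $U(z)\le|z|^2/(4c_1)$, such that
\[
g\notin\partial U\big((1+i\tau)g\big)\qquad\hbox{for every }g\in\C^n .
\]
\end{lemma}

\paragraph{Proof:} Choose $d\in(0,1)$ with $c_0:=(1+d)/2>c_1$. Put $\omega=d/\tau$ and $\vartheta(s)=\cos\omega s+\tau\sin\omega s$, so that $\vartheta(0)=1$ and $\vartheta'(0)=d$.

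\smallskip
{\it Step 1: a kernel.} For positive integers $m$ and $l$, with $l$ odd, let
\[
N=2ml^2,\qquad\rho(s)=\cos^N(\omega s/l),\qquad k=\rho\,\vartheta .
\]
Then $k(0)=1$, $k'(0)=d$ and $k''(0)<0$. We choose $m$ and $l$ so that, for all $r>0$,
\begin{equation}\label{kernel}
k(r)+k'(r)<2c_0e^r,\qquad k(-r)<(1-c_0)e^r+c_0e^{-r}.
\end{equation}
Fix $r_0>0$ such that $\vartheta$ is positive, and hence concave, on $[-r_0,r_0]$. For large $l$, $\rho$ is nonincreasing on $[0,r_0]$. For $0<r\le r_0$ we then have
\[
k(r)+k'(r)\le\rho(r)\big(\vartheta(r)+\vartheta'(r)\big)\le1+dr+d<2c_0e^r .
\]
Also $k(-r)\le\vartheta(-r)\le1-dr$. Since $1-dr$ is the tangent at $0$ to the strictly convex function $(1-c_0)e^r+c_0e^{-r}$, this proves (\ref{kernel}) for $r\le r_0$.

For $r\ge r_0$ it is enough to have $|k(s)|+|k'(s)|<(1-c_0)e^{|s|}$ whenever $|s|\ge r_0$. As $\vartheta$ and $\vartheta'$ are bounded, it suffices to make
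\[
\sup_{|s|\ge r_0}e^{-|s|}\big(\rho(s)+|\rho'(s)|\big)
\]
small. For fixed $m$ and $l\to\infty$, we have $\rho(s)\to e^{-m\omega^2s^2}$ in $C^1$ on compact sets, while $0\le\rho\le1$ and $|\rho'(s)|\le2m\omega^2|s|$. So the supremum converges to the same quantity for the Gaussian, which tends to zero as $m\to\infty$. Taking first $m$ and then $l$ large gives (\ref{kernel}).

\smallskip
{\it Step 2: the function.} Let $n=N+1$, and define unit vectors $\xi(s)\in\C^n$ by
\[
\xi_j(s)=2^{-N/2}\binom Nj^{1/2}e^{i\omega s(l+2j-N)/l},\qquad0\le j\le N .
\]
The binomial formula gives $\sum_j\xi_j(s)\overline{\xi_j(s')}=e^{i\omega(s-s')}\rho(s-s')$. Therefore
\begin{equation}\label{gram}
\ip{\xi(s)}{(1+i\tau)\xi(s')}=k(s-s').
\end{equation}
For $c_1<c<c_0$ define
\[
U_c(z)=\max_{s\ge0}\big\{e^s\ip{\xi(s)}z-ce^{2s}\big\}.
\]
This function is convex, and $U_c(z)\le|z|^2/(4c)$. Each $l+2j-N$ is odd, so $\xi(s_0)=-\xi(0)$ for $s_0=\pi l/|\omega|$. It follows that $U_c\ge-ce^{2s_0}$. Locally in $z$ the maximum can be restricted to a compact interval. Hence $\partial U_c(z)$ is the convex hull of the vectors $e^s\xi(s)$, where $s$ runs over the maximizers.

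\smallskip
{\it Step 3: there is no solution when $c$ is close to $c_0$.} Suppose that $g\in\partial U_c((1+i\tau)g)$. Write $g=\sum_j\alpha_je^{s_j}\xi(s_j)$ as a finite convex combination, with positive weights and distinct maximizers $s_j$. Let $s^*$ be the largest $s_j$, and let $\varpi_c=\sum_j\alpha_j\delta_{s^*-s_j}$. This is a probability measure on $[0,s^*]$ whose support contains $0$.

Evaluate the expression maximized in $U_c((1+i\tau)g)$ at $s^*+s$, and divide by $e^{2s^*}$. By (\ref{gram}) the result is
\[
h_c(s)=e^s\int e^{-r}k(s+r)\,d\varpi_c(r)-ce^{2s}.
\]
Thus $h_c$ attains its maximum over $[-s^*,\infty)$ at $-r$ for every $r$ in the support of $\varpi_c$. If $\varpi_c=\delta_0$, then $h_c'(0)=1+d-2c>0$, which is impossible. So the support contains some $r_c>0$. In particular $0$ is an interior maximum, and
\begin{equation}\label{two}
h_c(-r_c)=h_c(0),\qquad h_c'(0)=0 .
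\end{equation}

Suppose that this happens along a sequence $c\uparrow c_0$. The second equation in (\ref{two}) reads
\[
\int e^{-r}\big(k(r)+k'(r)\big)\,d\varpi_c(r)=2c .
\]
The integrand is continuous and tends to $0$ at infinity. It equals $2c_0$ at $r=0$ and is smaller for $r>0$, by (\ref{kernel}). Hence $\varpi_c([\eta,\infty))\to0$ for every $\eta>0$. Since $k$ is a trigonometric polynomial, it follows that
\[
h_c(s)\longrightarrow h(s):=e^sk(s)-c_0e^{2s}
\]
uniformly on $(-\infty,0]$, together with the first two derivatives.

Now $h''(0)=k''(0)-1<0$. So there is $\eta>0$ such that $h_c$ is strictly concave on $[-\eta,0]$ for all $c$ near $c_0$. By (\ref{two}), $r_c>\eta$. On the other hand, the second inequality in (\ref{kernel}) says that $h(s)<1-c_0=h(0)$ for $s<0$. As $h(s)\to0$ when $s\to-\infty$, we get $\sup_{s\le-\eta}h(s)<h(0)$. Uniform convergence now gives $h_c(-r_c)<h_c(0)$ for $c$ near $c_0$, which contradicts (\ref{two}). Thus $U=U_c$ has the required properties for $c$ close enough to $c_0$. \qed

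\subsection{Non-existence beyond the endpoint}

\paragraph{Proof of Theorem \ref{convex}(2):} Rescaling time, we may assume that $\la=1$. It is enough to construct an example with $H=\C^n$ and $A=I$. Indeed, for a general $A$ we embed $\C^n$ in the first eigenspace and let $\varphi$ depend only on the projections of $p$ and $q$ onto it. The projection of a solution is then a solution.

Choose $c_1,\kappa\in(0,1)$ with $c_1(2-\kappa)\beta>1$. For $\nu\in\frac{2\pi}T\Z$ put
\[
M(\nu)=\frac{e^{-i\eps}}{1+\eps+i\nu}+\frac{e^{i\eps}}{1-i\nu},
\qquad\hbox{so that}\qquad
\im M(\nu)=-\eps\,\im\frac{e^{-i\eps}}{(1+\eps+i\nu)(1+i\nu)} .
\]
Let $\Lambda=1+T^2/(4\pi^2)$ and $\Theta(\nu)=\re M(\nu)-\Lambda\eps^{-1}\nu\im M(\nu)$. For $\nu\ne0$ we have $|\Theta(\nu)|\le(2+\Lambda)/|\nu|$, uniformly in $\eps$, and
\[
\lim_{\eps\to0}\Theta(\nu)=\frac{2(1+\nu^2-\Lambda\nu^2)}{(1+\nu^2)^2}\le0 .
\]
Therefore, for all small $\eps>0$,
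\begin{equation}\label{theta}
\Theta(\nu)<\kappa\qquad\hbox{for every }\nu\in\tfrac{2\pi}T\Z\setminus\{0\}.
\end{equation}
Moreover $M(0)\to2$ as $\eps\to0$, and $\im M(0)=\eps\sin\eps/(1+\eps)$. So for small $\eps$ we can write
\[
M(0)-\kappa=\alpha(1+i\tau),\qquad\hbox{with }\alpha>0,\quad\tau\ne0,\quad e^{\eps T}\le c_1\alpha\beta .
\]

Fix such an $\eps$, take $n$ and $U$ from Lemma \ref{spiral}, and form the Moreau envelope
\[
V(z)=\min_y\Big\{\alpha U(y)+\frac{|z-\alpha y|^2}{2\kappa}\Big\}.
\]
It is convex and bounded below, its gradient is Lipschitz, and $V(z)\le|z|^2/(4c_1\alpha)$. Also,
\begin{equation}\label{moreau}
g=\nabla V(z)\quad\Longleftrightarrow\quad g\in\partial U\big((z-\kappa g)/\alpha\big).
\end{equation}
With $\zeta=e^{i\eps/2}$, define
\[
\varphi(t,p,q)=e^{\eps t}\,V\big(\bar\zeta e^{-\eps t}p+\zeta q\big).
\]
The argument of $V$ has squared norm at most $2|u|^2$. Hence $\varphi\le e^{\eps T}|u|^2/(2c_1\alpha)\le\frac\beta2|u|^2$, and $\varphi$ is a convex Hamiltonian with constant $\beta$.

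Suppose that $(p,q)$ solves (\ref{ham}), (\ref{near}). Put $\tilde p=e^{-\eps t}p$, $z=\bar\zeta\tilde p+\zeta q$ and $g=\nabla V(z)$. These functions are periodic and of class $H^1$, and
\[
\dot{\tilde p}+(1+\eps)\tilde p=\bar\zeta g,\qquad-\dot q+q=\zeta g .
\]
Writing $g=\sum_\nu\hat g_\nu e^{i\nu t}$, we get $\hat z_\nu=M(\nu)\hat g_\nu$. Since $\int_0^T\ip{\dot z}g\,dt=[V(z)]_0^T=0$,
\[
\sum_\nu\nu\,\im M(\nu)\,|\hat g_\nu|^2=0 .
\]
By (\ref{moreau}) and the monotonicity of $\partial U$, we have $\ip{z(t)-z(t')}{g(t)-g(t')}\ge\kappa|g(t)-g(t')|^2$. Integration in $t$ and $t'$ gives
\[
\sum_{\nu\ne0}\big(\re M(\nu)-\kappa\big)|\hat g_\nu|^2\ge0 .
\]
Together these yield $\sum_{\nu\ne0}(\Theta(\nu)-\kappa)|\hat g_\nu|^2\ge0$. By (\ref{theta}), $g$ is constant, and so $z=M(0)g$. Now (\ref{moreau}) says that $g\in\partial U((1+i\tau)g)$, contrary to Lemma \ref{spiral}. \qed

\subsection{Non-existence below the first eigenvalue for every operator}

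\paragraph{Proof of Theorem \ref{convex}(3):} Again let $\la=1$. Take orthonormal eigenvectors $e_1,e_2$ of $A$ with eigenvalues $1$ and $\la_2$, and write $p_j=\ip p{e_j}$ and $q_j=\ip q{e_j}$. We impose $p_2(0)=0$ and periodicity of all the other components. This corresponds to $\psi(se_2,0)=s^2/4$ for $s\in\R$, with $\psi=+\infty$ off this line.

In this proof a bar denotes the mean over $[0,T]$. The functions $1$ and $b(t)=(1-e^{-\la_2t})/\la_2$ are linearly independent. So there are a continuous real function $a$ with $|a|\le1$ and a number $\tau>0$ such that
\[
\bar a=\la_2\tau,\qquad\overline{ab}=-\tau .
\]
Put $\omega=3/\tau$, $\kappa=1+2\eps^2$, $x=(p_1+q_1)/\sqrt2$ and $y=a(t)p_2+iq_2\in\C$. Define
\[
\varphi(t,u)=\max\Big\{-\kappa,\ \max_{r\ge1}\Big[r\big(x+\eps\ip{r^{i\omega}}y\big)-\frac\kappa2r^2\Big]\Big\}.
\]
Since $x^2+|y|^2\le|u|^2$, this is a convex Hamiltonian with constant $(1+\eps^2)/(1+2\eps^2)<1$. We show that there is no solution for small $\eps$. The constants below depend neither on $\eps$ nor on the solution.

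A solution satisfies
\[
\dot p_1+p_1=-\dot q_1+q_1=\rho/\sqrt2,\qquad
\dot p_2+\la_2p_2=\im g,\qquad-\dot q_2+\la_2q_2=a\re g .
\]
Here $(\rho(t),g(t))$ is a convex combination of the points $(r,\eps r^{1+i\omega})$ with $r$ a maximizer, and of $(0,0)$ if $\varphi(t,u(t))=-\kappa$. In particular $\rho\ge0$ and $|g|\le\eps\rho$, so $y=O(\eps\bar\rho)$ uniformly in $t$.

The function $x$ is the periodic convolution of $\rho$ with $\cosh(t-T/2)/(2\sinh(T/2))$. This kernel has integral $1$ and is at least $\theta/T$ for some $\theta\in(0,1)$. Hence, with $\osc$ denoting the essential oscillation,
\[
\bar x=\bar\rho,\qquad x\ge\theta\bar\rho,\qquad\osc x\le(1-\theta)\osc\rho .
\]
For small $\eps$ the square bracket at $r=1$ is therefore at least $-\kappa/2$. So the point $(0,0)$ never occurs, and $\rho\ge1$.

Every maximizer $r$ satisfies
\begin{equation}\label{foc}
\kappa r\ge x+\eps\ip{(1+i\omega)r^{i\omega}}y,\qquad\hbox{with equality if }r>1 .
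\end{equation}
Thus all maximizers, and hence also $\rho$, equal $\max\{1,x/\kappa\}+O(\eps^2\bar\rho)$. It follows that $\rho$ is bounded and that $\osc\rho\le(1-\theta)\osc\rho+O(\eps^2\bar\rho)$. Consequently, for a.e.\ $t$, every maximizer equals $\bar\rho\,(1+O(\eps^2))$.

With $v=e^{i\omega\log\bar\rho}$ this gives $r^{i\omega}=v+O(\eps^2)$ and $g=\eps\bar\rho\,(v+O(\eps^2))$. The equations for $p_2$ and $q_2$ then yield
\[
p_2=\eps\bar\rho\,\big(b\im v+O(\eps^2)\big),\qquad
\bar q_2=\eps\bar\rho\,\big(\tau\re v+O(\eps^2)\big),
\]
so that $\bar y=\eps\bar\rho\,(i\tau v+O(\eps^2))$. Taking the convex combination of the inequalities (\ref{foc}), we obtain
\[
\kappa\rho\ge x+\eps\ip{(1+i\omega)v}y+O(\eps^4\bar\rho).
\]
Averaging in $t$ and dividing by $\bar\rho$ gives
\[
1+2\eps^2\ge1+\omega\tau\eps^2+O(\eps^4)=1+3\eps^2+O(\eps^4),
\]
which is false for small $\eps$. \qed

\end{document}
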